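\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\dv}{div}

\title{Isolated singularities for divergence-form elliptic equations with regularly varying data: A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chang and C\^irstea that classifies the isolated singularities of the positive solutions of
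\[
-\dv\big(\A(|x|)\,|\nabla u|^{p-2}\nabla u\big)+b(x)\,h(u)=0\quad\text{in } B_1\setminus\{0\},
\]
where $\A$, $b$ and $h$ vary regularly. By rescaling, we show that the quantity $|x|^p\,b\,h(u)/(\A\,u^{p-1})$ tends at the origin either to one explicit positive constant or to zero. The first alternative is the subcritical strong singularity. In the second, an unbounded solution is asymptotic to the fundamental solution times a power of its own flux through spheres. One identity for this flux then gives the weak singularities, the critical strong singularities and the sharp removability criterion. We also obtain the critical profile without the additional hypotheses on the slowly varying factors that were needed before.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The study of isolated singularities of quasilinear equations goes back to Serrin \cite{S64,S65}, who treated lower order terms growing no faster than the principal part. Stronger absorption creates a new type of singularity. The model is $\dv(|\nabla u|^{p-2}\nabla u)=u^q$ with $1<p<N$ and $q>p-1$. For $q<N(p-1)/(N-p)$, Friedman and V\'eron \cite{FV} proved that the singularity of a positive solution is removable, or \emph{weak} (asymptotic to a multiple of the fundamental solution), or \emph{strong} (asymptotic to an explicit multiple of $|x|^{-p/(q-p+1)}$). For all other $q$ it is removable, by Brezis and V\'eron \cite{BV} for $p=2$ and V\'azquez and V\'eron \cite{VV} in general.

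Regularly varying data were considered by C\^irstea and Du \cite{CD} and by C\^irstea \cite{C}, and weighted linear operators by Brandolini, Chiacchio, C\^irstea and Trombetti \cite{BCCT}. Chang and C\^irstea \cite{CC} then obtained the complete classification for
\begin{equation}\label{eq}
\cL u:=\dv\big(\A(|x|)\,|\nabla u|^{p-2}\nabla u\big)=b(x)\,h(u)\quad\text{in } B^*:=B_1\setminus\{0\},
\end{equation}
where $B_r$ is the ball of radius $r$ about $0$ in $\RR^N$, $N\ge2$. Our purpose is to give a simpler proof of their classification. We keep their hypotheses; the terminology is recalled in Appendix~\ref{app}.
\begin{enumerate}
\item[($\mathbf A_1$)] $\A(r)=r^\vartheta L_\A(r)$ is positive and $C^1$ on $(0,1]$, with $1<p<N+\vartheta$ and $rL_\A'(r)/L_\A(r)\to0$ as $r\to0$.
\item[($\mathbf A_2$)] $b\in C(\ov{B_1}\setminus\{0\})$ is positive; $h\in C(\RR)$ is positive on $(0,\infty)$, $h(0)=0$, and $h(t)/t^{p-1}$ is bounded for small $t>0$.
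\item[($\mathbf A_3$)] $b(x)\sim|x|^\sigma L_b(|x|)$ as $x\to0$ and $h(t)\sim t^qL_h(t)$ as $t\to\infty$, where $L_b$ and $L_h$ vary slowly at $0$ and $\infty$ respectively, and $q+1>p>\vartheta-\sigma$.
\end{enumerate}
Here $f_1\sim f_2$ means $f_1/f_2\to1$. No monotonicity of $h$ is assumed.

\begin{definition}
A \emph{solution} of \eqref{eq} is a function $u\in C^1(B^*)$ such that
\begin{equation}\label{weak}
\int_{B_1}\Big(\A\,|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi+b\,h(u)\,\varphi\Big)dx=0
\end{equation}
for all $\varphi\in C^1_c(B^*)$. It \emph{extends as a positive continuous solution in $B_1$} if it has a limit in $(0,\infty)$ at $0$, $\A|\nabla u|^{p-1}\in L^1_{\rm loc}(B_1)$, and \eqref{weak} holds for all $\varphi\in C^1_c(B_1)$.
\end{definition}

We use the positive constants
\[
\beta:=q-p+1,\qquad m_0:=\frac{p+\sigma-\vartheta}{\beta},\qquad m_1:=\frac{\beta}{p-1},\qquad m_2:=\frac{N+\vartheta-p}{p-1},\qquad q_*:=\frac{N+\sigma}{m_2}.
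\]
Since $\beta(m_0-m_2)=m_2(q_*-q)$, the numbers $m_0-m_2$ and $q_*-q$ have the same sign.

\medskip
\noindent\textbf{The fundamental solution.} Let $\omega_N=|B_1|$, $C_{N,p}=(N\omega_N)^{-1/(p-1)}$ and
\[
\Phi(r):=C_{N,p}\int_r^1\big(t^{N-1}\A(t)\big)^{-\frac1{p-1}}dt,\qquad \Phi(x):=\Phi(|x|).
\]
By differentiation and Karamata's theorem,
\begin{equation}\label{Phi}
N\omega_Nr^{N-1}\A(r)\,|\Phi'(r)|^{p-1}=1,\qquad
m_2\Phi(r)\sim r|\Phi'(r)|=C_{N,p}\,r^{-m_2}L_\A(r)^{-\frac1{p-1}}\quad(r\to0).
\end{equation}
Thus $b\,h(\Phi)$ is asymptotic to a regularly varying function of $|x|$ of index $\sigma-qm_2$. It belongs to $L^1(B_{1/2})$ if $q<q_*$, and it does not if $q>q_*$.

For the critical case $q=q_*$, set
\[
\Lambda(r):=L_\A(r)^{-\frac q{p-1}}L_b(r),\qquad F(r):=\int_0^r\Lambda(\xi)\,L_h(1/\xi)\,\frac{d\xi}{\xi}.
\]
The critical profile is found in \cite{CC} under either of the conditions
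\begin{align}
&t\mapsto L_h(e^t)\ \text{varies regularly at $\infty$ with index }\gamma\in\RR,\label{H1}\\
&t\mapsto \Lambda(e^{-t})\ \text{varies regularly at $\infty$ with index }j\in\RR.\label{H2}
\end{align}
The following is \cite[Theorem~1.1]{CC}, with the addition of \eqref{general}.

\begin{theorem}[Classification and removability]\label{main}
Assume $(\mathbf A_1)$--$(\mathbf A_3)$, and let $u$ be a positive solution of \eqref{eq}.
\begin{enumerate}
\item[\rm(a)] If $b\,h(\Phi)\in L^1(B_{1/2})$, then exactly one of the following holds, all limits being taken as $x\to0$.
\begin{enumerate}
\item[\rm(i)] $u$ extends as a positive continuous solution in $B_1$.
\item[\rm(ii)] $u/\Phi\to\lambda\in(0,\infty)$ and $-\cL u+b\,h(u)=\lambda^{p-1}\delta_0$ in $\mathcal D'(B_1)$.
\item[\rm(iii)] $u/\Phi\to\infty$. If $q<q_*$, then $u(x)\sim\tilde u(|x|)$, where
\begin{equation}\label{sub}
\int_{\tilde u(r)}^\infty\frac{t^{-\frac{q+1}p}}{L_h(t)^{\frac1p}}\,dt=\int_0^r\left[M\,\frac{\xi^{\sigma-\vartheta}L_b(\xi)}{L_\A(\xi)}\right]^{\frac1p}d\xi,\qquad\frac1M:=q-\frac{N+\sigma}{m_0}.
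\end{equation}
If $q=q_*$, then $z:=u/\Phi$ satisfies
\begin{equation}\label{general}
z(x)^{1-p}\int_{B_{|x|}}b(y)\,h\big(z(x)\Phi(y)\big)\,dy\longrightarrow\frac1{m_1}.
\end{equation}
If $q=q_*$ and \eqref{H1} or \eqref{H2} holds, then $u(x)\sim\tilde u(|x|)$, where, with $c$ a large constant,
\begin{align}
\tilde u(r)&=\big[m_1m_0^{\gamma+1-p}F(r)\big]^{-\frac1\beta}L_\A(r)^{-\frac1{p-1}}r^{-m_0}&&\text{under \eqref{H1}},\label{crit1}\\
\int_c^{\tilde u(r)}F(1/t)^{\frac1\beta}\,dt&=\big[m_1m_0^{-p-j}\big]^{-\frac1\beta}L_\A(r)^{-\frac1{p-1}}r^{-m_0}&&\text{under \eqref{H2}}.\label{crit2}
\end{align}
\end{enumerate}
\item[\rm(b)] If $b\,h(\Phi)\notin L^1(B_{1/2})$, then $q\ge q_*$ and {\rm(i)} holds.
\end{enumerate}
\end{theorem}

The proof in \cite{CC} passes to radial solutions of an auxiliary equation and traps them with one of three families of perturbed sub- and super-solutions, one for each of \eqref{sub}, \eqref{crit1} and \eqref{crit2}. Removability is proved separately and uses work of Taliaferro \cite{Ta}. The radial reduction, the weak singularities and part of the bounded case rest on arguments in \cite{BCCT,C,CD}.

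We need none of these steps, and we solve no auxiliary boundary value problem. We work with $u$ itself and with the two quantities
\begin{equation}\label{VQ}
V(x):=\frac{|x|^p\,b(x)\,h(u(x))}{\A(|x|)\,u(x)^{p-1}},\qquad
Q(r):=-\int_{\partial B_r}\A\,|\nabla u|^{p-2}\,\partial_ru\,dS.
\end{equation}
For a solution that is unbounded at $0$, the argument has three steps.
\begin{enumerate}
\item Rescaling where $V$ approaches its upper or lower limit shows that $V$ converges. A positive limit is possible only for $q<q_*$, and it gives \eqref{sub}.
\item If $V\to0$, rescaling where $u$ is least radial shows that $u\sim Q^{1/(p-1)}\Phi$.
\item The flux $Q$ is monotone. Integrating its derivative against powers of $Q$ gives $b\,h(\Phi)\in L^1$, which is the content of (b). If $Q$ is bounded we have (ii); otherwise the same identity gives \eqref{general}.
\end{enumerate}
The only results quoted are the Harnack inequality, the interior $C^{1,\alpha}$ estimate, the linear strong maximum principle and basic facts on regular variation. They are stated in Section~\ref{tools} and Appendix~\ref{app}.

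\begin{remark}[Sources of the ideas]
The bound on $V$ is a Keller--Osserman estimate \cite{K,O}. It appears in \cite{CC}, and our barrier is a variant of the one used there. Rescaling combined with strong comparison comes from Kichenassamy and V\'eron \cite{KV} and from \cite{FV}. Fraas and Pinchover \cite{FP1,FP2} developed it for potentials of Fuchsian type; Proposition~\ref{radial} is close to their ratio limit theorem, and the barrier in Lemma~\ref{bounded} is a weighted form of their Wolff potential.

For equations with a source term, asymptotic symmetry and spherical extrema are used by Ma and Zang \cite{MZ} and by Xu and Yang \cite{XY}. Yang \cite{Y} proves a removability criterion in the spirit of Step~2 of Proposition~\ref{limitV}. A negative power of a radial flux is integrated in \cite{XY}, and already in \cite{CC}, where it gives bounds up to constant factors. The contribution here is the combination of steps 1--3, in particular the exact identity \eqref{identity} for the flux of a non-radial solution. We have not found \eqref{general} in the literature.
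\end{remark}

\noindent\emph{Structure of the paper.} Section~\ref{appl} contains two consequences of \eqref{general}, which are not used later. Parts (a) and (b) of Theorem~\ref{main} are proved in Sections~\ref{class} and~\ref{remov}, and two auxiliary lemmas in Section~\ref{tools}. The existence theory of \cite{CC} is independent of our aim and is not reproved.

\section{Applications}\label{appl}

For $q=q_*$, the uniqueness below was proved in \cite[Theorem~1.2]{CC} under \eqref{H1} or \eqref{H2}.

\begin{corollary}\label{cor}
Assume $(\mathbf A_1)$--$(\mathbf A_3)$. If $u_1,u_2$ are positive solutions with $u_i/\Phi\to\infty$ at $0$, then $u_1\sim u_2$ at $0$. If moreover $h(t)/t^{p-1}$ is non-decreasing, and $u_1,u_2$ are continuous up to $\partial B_1$ and agree there, then $u_1=u_2$.
\end{corollary}

\begin{proof}
The first assertion is clear for $q<q_*$. For $q=q_*$, put $E_r(z)=z^{1-p}\int_{B_r}b\,h(z\Phi)\,dy$. Given a small $\eps>0$, Potter's bounds (R2) yield
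\[
E_r(z_2)\ge(1-\eps)(z_2/z_1)^{\beta-\eps}E_r(z_1)\quad\text{for } z_2\ge z_1\ge1\text{ and small } r.
\]
Hence \eqref{general} determines $z\ge1$ up to asymptotic equivalence.

For the second assertion, $w=(1+\eps)u_2$ satisfies $\cL w\le b\,h(w)\le\cL u_1$ in $\{u_1>w\}$. Also $u_1\le w$ near $0$ and on $\partial B_1$. Lemma~\ref{comp}(a) gives $u_1\le w$. Let $\eps\to0$ and exchange $u_1$ and $u_2$.
\end{proof}

\begin{example}
Let $\A=1$, $\sigma=0$, $1<p<N$, $q=q_*$ and $0<\nu<1/2$. Take $L_h(t)=L_b(1/t)=\exp(-(\ln t)^\nu)$ for large $t$, so that both \eqref{H1} and \eqref{H2} fail. With $T=\ln(1/|x|)$ and $k=1+m_0^\nu$, every strong singularity satisfies
\[
u(x)\sim\left[\frac{\nu k\,m_0^{p-1}}{m_1}\,T^{\nu-1}e^{kT^\nu}\right]^{1/\beta}|x|^{-m_0}.
\]
By the preceding proof, it suffices to check that the right-hand side satisfies \eqref{general}, in the equivalent form \eqref{J} below. For this function $\ln z=O(T^\nu)$, so $[\ln(z\Phi(e^{-t}))]^\nu=(m_0t)^\nu+O(T^{2\nu-1})$ uniformly in $t\ge T$. Hence $J\sim\int_T^\infty e^{-kt^\nu}dt\sim T^{1-\nu}e^{-kT^\nu}/(\nu k)$, as required.
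\end{example}

\section{Proof of Theorem~\ref{main}(a): Classification of singularities}\label{class}

From now on $(\mathbf A_1)$--$(\mathbf A_3)$ hold and $u$ is a fixed positive solution. We do not assume that $b\,h(\Phi)$ is integrable. For a continuous function $w$, let $\ov w(r)$ and $\un w(r)$ be its maximum and minimum on $\partial B_r$. Put
\[
g(r):=\frac{r^p\,\ov b(r)}{\A(r)},\qquad H(t):=\frac{h(t)}{t^{p-1}},\qquad V_*:=(p-1)\,m_0^{p-1}(m_0-m_2).
\]
Then $g$ varies regularly at $0$ with index $\beta m_0>0$, $H$ varies regularly at $\infty$ with index $\beta$, and $V(x)\sim g(|x|)H(u(x))$ as $x\to0$. Note that $V_*>0$ exactly when $q<q_*$, and then $V_*=m_0^p/M$.

Let $\cL_0$ be the operator $\cL$ with weight $|y|^\vartheta$, acting on $\RR^N\setminus\{0\}$. Direct calculation gives
\begin{align}
\cL\big(\psi(\Phi)\big)&=\big(|\psi'|^{p-2}\psi'\big)'(\Phi)\;\A\,|\nabla\Phi|^p,\label{chain}\\
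\cL_0\phi&=(p-1)\,m^{p-1}(m-m_2)\,|y|^{\vartheta-p}\phi^{p-1}\quad\text{for }\phi=c|y|^{-m},\ c,m>0.\label{power}
\end{align}
The next two lemmas are proved in Section~\ref{tools}. Differential inequalities are meant in the weak sense.

\begin{lemma}[Comparison and tangency]\label{comp}
Let $D\subset B^*$ be open and $w_1,w_2\in C^1(D)$.
\begin{enumerate}
\item[\rm(a)] If $\cL w_1\ge\cL w_2$ in $\{w_1>w_2\}$ and $\limsup(w_1-w_2)\le0$ at $\partial D$, then $w_1\le w_2$ in $D$.
\item[\rm(b)] If $\cL w_1\ge\cL w_2$ and $w_1\le w_2$ in $D$, and the two functions agree at a point where their common gradient is not zero, then they agree near that point.
\end{enumerate}
The same holds for $\cL_0$ and $D\subset\RR^N\setminus\{0\}$, with $\infty$ counted as a boundary point if $D$ is unbounded.
\end{lemma}

\begin{lemma}[Compactness]\label{compact}
Near $0$, the function $V$ is bounded, $\ov u\le C\un u$ and $|x||\nabla u|\le Cu$. Every sequence $r_n\to0$ has a subsequence along which
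\[
\frac{u(r_ny)}{\ov u(r_n)}\to v(y)\quad\text{in } C^1_{\rm loc}(\RR^N\setminus\{0\}),\qquad v>0,\quad\ov v(1)=1.
\]
If also $V(r_ny)\to W(y)$ locally uniformly, then $\cL_0v=|y|^{\vartheta-p}\,W\,v^{p-1}$.
\end{lemma}

We call such a limit $v$ a \emph{blow-up}. Comparison with constants gives $\ov u(r)\le\max\{\ov u(r_1),\ov u(r_2)\}$ for $r_1<r<r_2$, so $\ov u$ has a limit in $[0,\infty]$ at $0$. Since $\ov u\le C\un u$, \emph{either $u$ is bounded near $0$, or $u\to\infty$}. Bounded solutions are treated in Lemma~\ref{bounded}.

\subsection{The limit of $V$}

Suppose that $u\to\infty$, and let $v$ be a blow-up along $r_n$. By (R1), the quotient $V(r_ny)/[g(r_n)H(\ov u(r_n))]$ tends locally uniformly to $(|y|^{m_0}v)^\beta$, whose maximum on $\partial B_1$ is $1$. Hence
\begin{equation}\label{ratio}
\frac{V(r_ny)}{\ov V(r_n)}\to\big(|y|^{m_0}v(y)\big)^\beta\quad\text{locally uniformly in }\RR^N\setminus\{0\}.
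\end{equation}
We also note that
\begin{equation}\label{mono}
\text{if }\cL_0v=0,\text{ then }\rho\mapsto\rho^{m_2}\un v(\rho)\text{ is non-decreasing}.
\end{equation}
Indeed, \eqref{power} and Lemma~\ref{comp}(a) give $\un v(\rho)(\rho/|y|)^{m_2}\le v(y)$ for $|y|>\rho$.

\begin{proposition}\label{limitV}
If $u\to\infty$ at $0$, then either $V\to0$, or $q<q_*$ and $V\to V_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\ell=\limsup_{x\to0}V$ and suppose that $\ell>0$. Choose $x_n\to0$ with $V(x_n)\to\ell$, and put $r_n=|x_n|$. Along a subsequence, $x_n/r_n\to e$, $\ov V(r_n)\to\kappa$, and we obtain a blow-up $v$. By \eqref{ratio}, $W=\kappa(|y|^{m_0}v)^\beta$, and $W\le\ell=W(e)$. So $\kappa>0$, and $\phi=v(e)|y|^{-m_0}$ touches $v$ from above at $e$.

The function $\cL_0v-\cL_0\phi$ is continuous, and by \eqref{power} it equals $(\ell-V_*)v(e)^{p-1}$ at $e$. If $\ell>V_*$, Lemma~\ref{comp}(b) forces $v=\phi$ near $e$, which is absurd. Thus
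\[
\limsup_{x\to0}V\le\max\{V_*,0\}.
\]
If $\liminf_{x\to0}V>0$, the same argument, with $\phi$ touching from below, gives $\liminf_{x\to0}V\ge V_*$. This proves the proposition unless $q<q_*$ and $\liminf_{x\to0}V=0$.

\smallskip
\textbf{Step 2.} In that case $m_0>m_2$, so we can fix $\theta$ with $2^{\beta(m_2-m_0)}<\theta<1$. Let $v$ be a blow-up along any sequence with $\un V(r_n)\to0$. By \eqref{ratio}, $W=0$. Hence \eqref{ratio} and \eqref{mono} give
\[
\frac{\un V(r_n/2)}{\un V(r_n)}\to\left(\frac{2^{-m_0}\,\un v(1/2)}{\un v(1)}\right)^\beta\le2^{\beta(m_2-m_0)}<\theta.
\]
Consequently there is $\delta>0$ such that $\un V(r/2)\le\theta\,\un V(r)$ whenever $r<\delta$ and $\un V(r)<\delta$. Such an $r$ exists, and iteration gives $\un V(2^{-n}r)\to0$. Again by \eqref{ratio}, $V\le C\un V(\rho)$ in $B_\rho\setminus B_{\rho/2}$ for all small $\rho$. Therefore $V\to0$.
\end{proof}

\subsection{The case $V\to0$: asymptotic symmetry}

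\begin{proposition}\label{radial}
If $u\to\infty$ and $V\to0$ at $0$, then every blow-up equals $|y|^{-m_2}$.
\end{proposition}

\begin{proof}
Every blow-up satisfies $\cL_0v=0$, and hence \eqref{mono}. By \eqref{chain} and comparison,
\[
u\le\ov u(1/2)+\ov u(r)\,\Phi/\Phi(r)\quad\text{in } B_{1/2}\setminus B_r.
\]
Take $r=\rho r_n$ and divide by $\ov u(r_n)\to\infty$. In the limit, $v(y)\le\ov v(\rho)(\rho/|y|)^{m_2}$ for $|y|\ge\rho$. That is,
\begin{equation}\label{mono2}
\rho\mapsto\rho^{m_2}\ov v(\rho)\ \text{ is non-increasing}.
\end{equation}

Let $\Theta=\liminf_{r\to0}\un u(r)/\ov u(r)>0$, and take a blow-up $v$ along a sequence realising $\Theta$. Then $\un v\ge\Theta\ov v$ everywhere and $\un v(1)=\Theta$. For $\rho\le1$, \eqref{mono2} and \eqref{mono} give
\[
\Theta\le\Theta\rho^{m_2}\ov v(\rho)\le\rho^{m_2}\un v(\rho)\le\un v(1)=\Theta.
\]
So $\rho^{m_2}\ov v(\rho)$ equals $1$ for $\rho\le1$, and it is at most $1$ for $\rho\ge1$. Thus $|y|^{-m_2}$ touches $v$ from above. By Lemma~\ref{comp}(b), the contact set is open and closed in the connected set $\RR^N\setminus\{0\}$. Hence $v=|y|^{-m_2}$ and $\Theta=1$.

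It follows that every blow-up $v$ is radial. Then \eqref{mono} and \eqref{mono2} show that $|y|^{m_2}v$ is constant, and the constant is $\ov v(1)=1$.
\end{proof}

\subsection{The case $V\to0$: the flux}

The field $\A|\nabla u|^{p-2}\nabla u$ and its weak divergence are continuous in $B^*$. So the divergence theorem holds on annuli, as one sees with radial cut-off functions. In particular the flux $Q$ in \eqref{VQ} is $C^1$, and
\begin{equation}\label{Qprime}
Q'(r)=-\int_{\partial B_r}b\,h(u)\,dS<0.
\end{equation}

\begin{lemma}\label{dirac}
Suppose that $u=O(\Phi)$ at $0$. Then $Q(0^+)$ is finite, $\A|\nabla u|^{p-1}$ and $b\,h(u)$ belong to $L^1_{\rm loc}(B_1)$, and the integral in \eqref{weak} equals $Q(0^+)\varphi(0)$ for every $\varphi\in C^1_c(B_1)$. If $u=o(\Phi)$, then $Q(0^+)=0$.
\end{lemma}

\begin{proof}
By the gradient bound in Lemma~\ref{compact} and \eqref{Phi},
\[
|Q(r)|\le\int_{\partial B_r}\A|\nabla u|^{p-1}\,dS\le C\big(\ov u(r)/\Phi(r)\big)^{p-1}\quad\text{for small } r.
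\]
With \eqref{Qprime}, this gives the integrability and the assertions on $Q(0^+)$. The integral in \eqref{weak}, taken over $B_1\setminus B_r$, equals $-\int_{\partial B_r}\A|\nabla u|^{p-2}\partial_ru\,\varphi\,dS=Q(r)\varphi(0)+O(r)$. Let $r\to0$.
\end{proof}

\begin{proposition}\label{flux}
If $u\to\infty$ and $V\to0$ at $0$, then $b\,h(\Phi)\in L^1(B_{1/2})$. Moreover, either {\rm(ii)} holds, or else $q=q_*$, $z=u/\Phi\to\infty$, $\ln z=o(\ln(1/|x|))$ and \eqref{general} holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{radial}, $u(ry)/\ov u(r)\to|y|^{-m_2}$ in $C^1_{\rm loc}$ as $r\to0$. Hence $u(x)\sim\ov u(|x|)$, the function $\ov u$ varies regularly with index $-m_2$, and by \eqref{Phi},
\[
Q(r)\sim N\omega_Nr^{N-1}\A(r)\big(m_2\ov u(r)/r\big)^{p-1}\sim\big(\ov u(r)/\Phi(r)\big)^{p-1}.
\]
So $Z:=Q^{1/(p-1)}$ is positive and slowly varying at $0$, and
\begin{equation}\label{uZ}
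u(x)\sim Z(|x|)\,\Phi(x).
\end{equation}
By \eqref{Qprime}, $Z(r)$ increases to some $\lambda\in(0,\infty]$ as $r\downarrow0$.

For $\tau>p-1$, multiply \eqref{Qprime} by $Z^{-\tau}$ and integrate over $(0,r)$. This gives the identity
\begin{equation}\label{identity}
\int_{B_r}b\,h(u)\left(\frac{Z(r)}{Z(|y|)}\right)^{\tau}dy=\frac{(p-1)\,Z(r)^{p-1}}{\tau-p+1}\left[1-\left(\frac{Z(r)}\lambda\right)^{\tau-p+1}\right].
\end{equation}
Fix $0<\eps<\min\{1,\beta\}$. Since $Z(|y|)\ge Z(r)$ in $B_r$, \eqref{uZ} and Potter's bounds (R2) show that, for all small $r$ and $0<|y|<r$,
\[
(1-\eps)\left(\frac{Z(r)}{Z(|y|)}\right)^{q+\eps}\le\frac{h\big(Z(r)\Phi(y)\big)}{h(u(y))}\le(1+\eps)\left(\frac{Z(r)}{Z(|y|)}\right)^{q-\eps}.
\]
The upper bound and \eqref{identity} with $\tau=q-\eps$ yield
\[
I(r):=Z(r)^{1-p}\int_{B_r}b\,h\big(Z(r)\Phi\big)\,dy\le(1+\eps)\,\frac{p-1}{\beta-\eps}.
\]
Since $h(c\,\Phi)\sim c^qh(\Phi)$ at $0$ for each $c>0$, it follows that $b\,h(\Phi)\in L^1(B_{1/2})$. In particular $q\le q_*$.

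If $\lambda<\infty$, then (ii) follows from \eqref{uZ} and Lemma~\ref{dirac}. This is always the case for $q<q_*$. Indeed, $\ov b\,h(\ov u)$ then has index $\sigma-qm_2>-N$, so $b\,h(u)$ is integrable near $0$ and $Q$ is bounded.

If $\lambda=\infty$, we therefore have $q=q_*$. The lower bound and \eqref{identity} with $\tau=q+\eps$ give $I(r)\ge(1-\eps)(p-1)/(\beta+\eps)$. Hence $I(r)\to1/m_1$. As $z(x)\sim Z(|x|)$, (R1) gives both \eqref{general} and $\ln z=o(\ln(1/|x|))$.
\end{proof}

\subsection{Conclusion of the proof}

The cases (i)--(iii) are mutually exclusive, because $u/\Phi$ tends to $0$, to $\lambda$ and to $\infty$ respectively. Bounded solutions satisfy (i) by Lemma~\ref{bounded}. In view of Propositions~\ref{limitV} and~\ref{flux}, it remains to put the two strong singularities in explicit form. Write $r=|x|$.

\medskip
\noindent\textbf{The subcritical case: $q<q_*$ and $V\to V_*$.} Here $g(r)H(u(x))\to V_*$. Taking logarithms, $\ln u\sim m_0\ln(1/r)$, so $u/\Phi\to\infty$. By (R3), equation \eqref{sub} gives
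\[
\frac p\beta\,H(\tilde u(r))^{-1/p}\sim\frac p{\beta m_0}\big(Mg(r)\big)^{1/p},
\]
that is, $g(r)H(\tilde u(r))\to m_0^p/M=V_*$. Hence $H(u)\sim H(\tilde u)$, and $u\sim\tilde u$ by (R2).

\medskip
\noindent\textbf{The critical case: $q=q_*$ and $z\to\infty$.} Now $m_0=m_2$ and $N+\sigma=qm_0$. Put
\[
J:=\int_0^r\Lambda(\xi)\,L_h\big(z\Phi(\xi)\big)\,\frac{d\xi}\xi,\qquad z=z(x).
\]
By $(\mathbf A_3)$ and \eqref{Phi}, the left-hand side of \eqref{general} is asymptotic to $m_0^{-q}(C_{N,p}z)^\beta J$, and $C_{N,p}z\sim m_0\,u\,r^{m_0}L_\A(r)^{1/(p-1)}$. So $J$ is finite, and \eqref{general} is equivalent to
\begin{equation}\label{J}
u(x)\sim\big[m_1m_0^{1-p}J\big]^{-\frac1\beta}L_\A(r)^{-\frac1{p-1}}\,r^{-m_0}.
\end{equation}
Since $\ln z=o(\ln(1/r))$, we have $\ln(z\Phi(\xi))\sim m_0\ln(1/\xi)$ as $x\to0$, uniformly in $\xi\in(0,r]$.

Under \eqref{H1}, it follows from (R1) that $L_h(z\Phi(\xi))\sim m_0^\gamma L_h(1/\xi)$ uniformly. Thus $J\sim m_0^\gamma F(r)$, and \eqref{J} gives \eqref{crit1}.

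Under \eqref{H2}, substitute $\eta=1/(z\Phi(\xi))$, which runs over $(0,1/u(x)]$. Uniformly, $\Lambda(\eta)\sim m_0^j\Lambda(\xi)$ by (R1) and $d\eta/\eta\sim m_0\,d\xi/\xi$ by \eqref{Phi}. Thus $J\sim m_0^{-1-j}F(1/u)$, and \eqref{J} becomes
\[
u\,F(1/u)^{\frac1\beta}\sim\big[m_1m_0^{-p-j}\big]^{-\frac1\beta}L_\A(r)^{-\frac1{p-1}}\,r^{-m_0}.
\]
By (R3), $F(1/t)$ varies slowly, and $G(t):=\int_c^tF(1/s)^{1/\beta}ds\sim tF(1/t)^{1/\beta}$ varies regularly with index $1$. Hence $G(u)\sim G(\tilde u)$ for the function $\tilde u$ in \eqref{crit2}, and $u\sim\tilde u$ by (R2). \qed

\section{Proof of Theorem~\ref{main}(b): Removability of singularities}\label{remov}

Suppose that $b\,h(\Phi)\notin L^1(B_{1/2})$. Then $q\ge q_*$, as noted after \eqref{Phi}. If $u\to\infty$, then $V\to0$ by Proposition~\ref{limitV}, and Proposition~\ref{flux} gives a contradiction. So $u$ is bounded near $0$, and the following lemma completes the proof. It uses only Lemmas~\ref{comp}, \ref{compact} and~\ref{dirac} and the Harnack inequality.

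\begin{lemma}\label{bounded}
If $u$ is bounded near $0$, then it extends as a positive continuous solution in $B_1$.
\end{lemma}

\begin{proof}
By $(\mathbf A_2)$, we have $\cL u\le C\,\ov b\,u^{p-1}$ near $0$, and $V\to0$. We first bound $u$ from below. Recall that $\sigma>\vartheta-p>-N$. For $\eta\ge0$ and $0<r\le R$, let
\[
\psi_\eta(r):=\int_r^R\left(\frac{\eta+C\int_0^\xi t^{N-1}\,\ov b(t)\,dt}{\xi^{N-1}\A(\xi)}\right)^{\frac1{p-1}}d\xi,\qquad\text{so that}\quad\cL(-\psi_\eta)=C\,\ov b.
\]
For $\eta=0$ the integrand varies regularly with index $(1+\sigma-\vartheta)/(p-1)>-1$. So we can fix $R$ so small that $\psi_0\le1/2$. For $\eta>0$, we have $\psi_\eta(0^+)=\infty$, because $\Phi(0^+)=\infty$.

Let $\mu=\un u(R)$ and $\phi=\mu(1-\psi_\eta)$ with $\eta>0$. Wherever $\phi>u$ we have $u<\mu$, and therefore $\cL u\le C\,\ov b\,\mu^{p-1}=\cL\phi$. Lemma~\ref{comp}(a) gives $\phi\le u$ in $B_R\setminus\{0\}$. Letting $\eta\to0$, we obtain $u\ge\mu/2$.

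The limit $\ov u(0^+)$ thus lies in $(0,\infty)$, so every blow-up satisfies $\ov v\equiv1$ and $\cL_0v=0$. The Harnack inequality (E1) below, applied to $1-v\ge0$, gives $v\equiv1$. Hence $u(x)\to\ov u(0^+)$ as $x\to0$. Since $u=o(\Phi)$, Lemma~\ref{dirac} gives the remaining assertions.
\end{proof}

\section{Basic tools}\label{tools}

We use three classical results. In the first two, $\Omega\subset\RR^N$ is a bounded domain, $K\subset\Omega$ is compact, and $w\in C^1(\Omega)$ is a non-negative weak solution of
\[
\dv\big(a\,|\nabla w|^{p-2}\nabla w\big)=f\,w^{p-1},\qquad a\in C^1(\Omega),\quad \Gamma^{-1}\le a\le\Gamma,\quad|\nabla a|+|f|\le\Gamma.
\]
The constants $C$ and $\alpha\in(0,1)$ depend only on $N,p,\Gamma,K$ and $\Omega$.
\begin{enumerate}
\item[(E1)] \emph{Harnack inequality} \cite{S64}, \cite[Theorem~1.1]{Tr}: $\max_Kw\le C\min_Kw$.
\item[(E2)] \emph{Interior regularity} \cite{DB}, \cite[Theorem~1]{To}: if also $w\le\Gamma$, then $\|w\|_{C^{1,\alpha}(K)}\le C$.
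\item[(E3)] \emph{Strong maximum principle} \cite[Theorem~8.19]{GT}: let $\mathsf a$ be a bounded, measurable, uniformly elliptic matrix on a ball. A non-negative $C^1$ weak solution of $\dv(\mathsf a\nabla w)\le0$ that vanishes at an interior point vanishes identically.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{comp}]
(a) For $\eps>0$, the function $w=(w_1-w_2-\eps)^+$ is Lipschitz and has compact support in $\{w_1>w_2\}$. Testing with it gives
\[
\int\A\,\big(|\nabla w_1|^{p-2}\nabla w_1-|\nabla w_2|^{p-2}\nabla w_2\big)\cdot\nabla w\,dx\le0.
\]
The map $X(\xi)=|\xi|^{p-2}\xi$ is strictly monotone, so $\nabla w=0$ and hence $w=0$. Let $\eps\to0$.

(b) Near the contact point, both gradients are close to the same non-zero vector. So the matrix $\mathsf a=\A\int_0^1DX\big(t\nabla w_2+(1-t)\nabla w_1\big)\,dt$ is continuous and uniformly elliptic there. Since $\dv(\mathsf a\nabla(w_2-w_1))=\cL w_2-\cL w_1\le0$, (E3) applies. The proofs for $\cL_0$ are identical.
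\end{proof}

\begin{proof}[Proof of Lemma~\ref{compact}]
\textbf{Step 1: $V$ is bounded near $0$.} Fix $\tau\in(p-1,q)$, and let
\[
k:=\frac p{\tau-p+1},\qquad\psi(t):=\big(1-|2t-2|^{\frac p{p-1}}\big)^{-k}\ge1\quad\text{for }\tfrac12<t<\tfrac32.
\]
Then $|\psi'|^{p-2}\psi'=c\,(t-1)\,\psi^{\tau-1/k}$ for a constant $c>0$, and $|\psi'|\le C\psi^{1+1/k}$. Hence $(|\psi'|^{p-2}\psi')'\le C\psi^\tau$. By (R2), there is $T_0$ such that
\[
h(t)\ge\tfrac12(t/T)^\tau h(T)\quad\text{and}\quad h(2T)\le Ch(T)\qquad\text{for } t\ge T\ge T_0.
\]

Let $r=|x_0|$ be small. If $u(x_0)\le2T_0$, then $V(x_0)\le Cg(r)\le C$ by $(\mathbf A_2)$. Otherwise put $T=u(x_0)/2$ and
\[
\phi:=T\,\psi\big(\Phi/\Phi(r)\big)\quad\text{in } D:=\big\{\tfrac12<\Phi/\Phi(r)<\tfrac32\big\}.
\]
By regular variation, the functions $|x|$, $\A$, $b$ and $|\nabla\Phi|$ are comparable in $D$ to $r$, $\A(r)$, $b(x_0)$ and $\Phi(r)/r$ respectively, with constants independent of $x_0$. So \eqref{chain} and the choice of $T_0$ give
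\[
\cL\phi\le C_1\,\A(r)\,r^{-p}\,T^{p-1}(\phi/T)^\tau\quad\text{in } D,\qquad
\cL u\ge c_1\,b(x_0)\,h(T)\,(\phi/T)^\tau\quad\text{in }\{u>\phi\}.
\]
Now $\phi\to\infty$ at $\partial D$, whereas $u(x_0)=2T>\phi(x_0)$. By Lemma~\ref{comp}(a), we must have $c_1b(x_0)h(T)<C_1\A(r)r^{-p}T^{p-1}$. Hence $V(x_0)\le C$.

\smallskip
\textbf{Step 2: Rescaling.} The function $u_r(y)=u(ry)/\ov u(r)$ satisfies $\max_{\partial B_1}u_r=1$ and
\[
\dv\big(a_r|\nabla u_r|^{p-2}\nabla u_r\big)=a_r\,|y|^{-p}\,V(ry)\,u_r^{p-1},\qquad a_r(y):=\frac{\A(r|y|)}{\A(r)}.
\]
By $(\mathbf A_1)$, $a_r\to|y|^\vartheta$ in $C^1_{\rm loc}(\RR^N\setminus\{0\})$ as $r\to0$. Annuli are connected, since $N\ge2$. So Step~1 and (E1) bound $u_r$ above and away from zero on each compact annulus, uniformly for small $r$. Then (E2) bounds $u_r$ locally in $C^{1,\alpha}$. On $\partial B_1$ these bounds give $\ov u\le C\un u$ and $|x||\nabla u|\le Cu$. The remaining assertions follow from the Arzel\`a--Ascoli theorem and passage to the limit in the weak formulation.
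\end{proof}

\appendix
\section{Regular variation theory}\label{app}

A positive measurable function $f$, defined near $\infty$, \emph{varies regularly} at $\infty$ with index $\rho$ if $f(\xi t)/f(t)\to\xi^\rho$ as $t\to\infty$ for every $\xi>0$. It \emph{varies slowly} if $\rho=0$. A function $f$ varies regularly at $0$ with index $\rho$ if $t\mapsto f(1/t)$ varies regularly at $\infty$ with index $-\rho$. The limit in $(\mathbf A_1)$ implies that $L_\A$ varies slowly at $0$.

Let $f$ have index $\rho$ at $\infty$. We use the following facts from \cite[\S\S1.2--1.5]{BGT}, together with their counterparts at $0$.
\begin{enumerate}
\item[(R1)] \emph{Uniform convergence.} The limit $f(\xi t)/f(t)\to\xi^\rho$ is uniform for $\xi$ in compact subsets of $(0,\infty)$. Also $\ln f(t)/\ln t\to\rho$.
\item[(R2)] \emph{Potter's bounds.} For each $\eps\in(0,1)$ there is $T_0$ such that
\[
(1-\eps)(t/T)^{\rho-\eps}\le f(t)/f(T)\le(1+\eps)(t/T)^{\rho+\eps}\quad\text{for } t\ge T\ge T_0.
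\]
In particular, if $\rho>0$, $t_n,t_n'\to\infty$ and $f(t_n)\sim f(t_n')$, then $t_n\sim t_n'$.
\item[(R3)] \emph{Karamata's theorem.} If $\rho>-1$, then $\int_c^tf\sim tf(t)/(\rho+1)$ for large $c$. If $\rho<-1$, then $\int_t^\infty f\sim tf(t)/|\rho+1|$. If $\rho=-1$ and $\int^\infty f<\infty$, then $t\mapsto\int_t^\infty f$ varies slowly.
\end{enumerate}

\end{document}
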